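\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\HAw}{\mathrm{HA}^{\omega}}
\newcommand{\HAC}{\mathrm{HA}^{\omega}_{\mathcal{C}}}
\newcommand{\HAr}{\mathrm{HA}^{\omega}_{\mathrm{rec}}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\BID}{\mathrm{BI_{D}}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\LEM}{\mathrm{LEM}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\seq}[1]{\langle #1\rangle}
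\newcommand{\lh}[1]{\lvert #1\rvert}
\newcommand{\ez}{\varepsilon_{0}}
\newcommand{\imp}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}

\title{Bar recursion does not imply bar induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spector (1962) introduced bar recursion as the principle of definition corresponding to Brouwer's bar induction. By a theorem of Howard (1968), it implies bar induction under the three characteristic principles of the Dialectica interpretation: choice, Markov's principle and independence of premise. We show that no two of them suffice, and we determine exactly what they give. Extend Heyting arithmetic in all finite types by any two of the three principles and by all computable continuous functionals with their true equations, including the bar recursors of all types. The resulting theory proves induction along a recursive monotone bar if and only if the bar has a recursive ordinal ranking bounded below $\ez$. For these bars, bar recursion is not needed. In particular, bar recursion with full choice and Markov's principle does not prove transfinite induction up to $\ez$ for first-order formulas. We also show that bar recursion does not imply decidable bar induction over intuitionistic set theory with dependent choice, continuous choice, the fan theorem and Markov's principle.
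\end{abstract}

\section{Introduction}\label{sec:Intro}
In his consistency proof for analysis~\cite{Spector}, Spector extended G\"odel's system~$\T$ by \emph{bar recursion}, a schema of definition modelled on Brouwer's bar theorem. Bar induction proves a statement about the root of a tree without infinite paths by passing from the leaves towards the root. Bar recursion defines a value at the root in the same way. It is natural to ask whether the schema of definition captures the principle of proof:
\begin{quote}
Does bar induction follow from bar recursion?
\end{quote}
The question is recorded as open by Kawai~\cite{Kawai}. He proves that every closed term $Y\colon\Baire\to\N$ of Heyting arithmetic in all finite types ($\HAw$) has a neighbourhood function along which bar induction is provable, and he deduces the closure of $\T$ under bar recursion of the lowest type with a definable stopping function~\cite{Schwichtenberg,OlivaSteila}.

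The answer depends on the base theory. Without choice, a bar need not come with a stopping function, so little can be expected. On the other hand, Howard's functional interpretation of bar induction~\cite{Howard68} gives a positive answer under the axiom of choice $\AC$, Markov's principle $\MP$ and independence of premise $\IP$. Fujiwara and Kawai~\cite{FujiwaraKawai} prove, under the same principles, that decidable bar induction is equivalent to bar recursion for continuous functions with continuous moduli. For binary trees they obtain the corresponding equivalence without these extra principles. The point of the question is therefore whether they are needed for the Baire space. Independence of premise is the most doubtful of the three, since it is accepted in neither Brouwer's nor Markov's constructivism.

We show that each of the three principles is needed, and that bar recursion contributes no bar induction once one of them is dropped. Let $\HAC$ be extensional $\HAw$ with constants for all computable continuous functionals and all true equations between its closed terms. This theory contains bar recursion of all finite types. Our main theorem (Theorem~\ref{thm:Main}) says that each of
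\[
\HAC+\AC+\MP,\qquad \HAC+\AC+\IP,\qquad \HAC+\text{classical logic}
\]
proves induction along a recursive monotone bar exactly when the bar has a recursive ordinal ranking bounded below $\ez$. For such a bar, induction is already provable in $\HAw$ from a true statement about one recursive function. It follows that Kawai's bar theorem and closure under the rule of bar induction both fail when bar recursion is added to $\HAw$. It also follows that no other effective recursion scheme valid in the continuous functionals can take the place of bar recursion.

The main case is that of $\AC+\MP$. With these principles, bar recursion proves the negative translation of classical analysis, and it proves bar induction for every predicate written without $\exists$ and $\vee$ (cf.\ Proposition~\ref{prop:Complexity}). Thus the obstruction is not one of proof-theoretic strength. Our second theorem (Theorem~\ref{thm:Topos}) confirms this: the implication still fails over intuitionistic Zermelo--Fraenkel set theory $\IZF$, even with dependent choice, continuous choice, the full fan theorem and Markov's principle.

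The idea of the main proof is as follows. Gentzen's bound $\ez$ is easy to obtain when the induction predicate is an uninterpreted symbol $I$. We must replace $I$ by a formula of the theory, and $\AC$ turns any use of such a formula into a functional, to which bar recursion can be applied. We take a recursively independent family of sets $X_a$, indexed by finite sequences, and a formula $K(a)$ which says that $X_a$ is decidable. A realizer is allowed to consult $X_a$ only if $I(a)$ holds. Then $K(a)$ is realized exactly when $I(a)$ holds. The finite types are interpreted by \emph{all} continuous functionals, so bar recursion is available without any induction on $I$. The density theorem reconciles these two requirements: every question that a total functional asks on some argument is already asked on a recursive argument. This is what validates $\AC$.

\begin{remark}
Realizability with partial oracles goes back to Goodman~\cite{Goodman}. Its extensional form is due to Beeson~\cite{Beeson}; see also Frittaion~\cite{Frittaion}. The use of two classes of function realizers comes from Kleene and Vesley~\cite{KleeneVesley} and from relative realizability~\cite{BirkedalOosten}. For first-order arithmetic, bounds on provable transfinite induction are due to Gentzen~\cite{Gentzen} and, for the arithmetical schema in Heyting arithmetic, to Friedman and \v{S}\v{c}edrov~\cite{FriedmanScedrov}. Recent work in the line of~\cite{Kawai}, such as~\cite{XiaoSun,Xu}, concerns functionals definable in $\T$.

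Fourman and Hyland~\cite{FourmanHyland} showed that bar induction can fail in sheaf models. Our topos belongs to the family studied in~\cite{Johnstone,Fourman82,HoevenMoerdijk,EscardoXu}, and the verification of its positive properties follows those works. The instance of bar induction which fails in it is related to the distinction between streamless and Noetherian sets~\cite{BezemEtAl}.
\end{remark}

\paragraph{Organisation}
Section~\ref{sec:Systems} describes the formal systems, and Section~\ref{sec:Statement} states the two theorems. Section~\ref{sec:Extraction} extracts rankings from proofs about an uninterpreted predicate. Section~\ref{sec:Realizability} develops the realizability interpretation, and Section~\ref{sec:Proof} proves the main theorem. Section~\ref{sec:Topos}, which is independent of Sections~\ref{sec:Extraction}--\ref{sec:Proof}, constructs the sheaf model. Section~\ref{sec:Applications} gives applications. Our metatheory is classical.

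\section{Heyting arithmetic with bar recursion}\label{sec:Systems}
As in~\cite{Kawai}, $\HAw$ is extensional Heyting arithmetic in the finite types generated from $\N$ by $\to$, with lambda abstraction and equality at every type~\cite{Troelstra}. We regard $A\vee B$ as an abbreviation of $\exists n[(n=0\imp A)\wedge(n\neq0\imp B)]$. Thus an \emph{$\exists$-free} formula contains no disjunction either. We consider the following schemas, for all types:
\begin{align*}
\AC&:\quad \forall x^{\sigma}\exists y^{\tau}A(x,y)\imp\exists F^{\sigma\to\tau}\forall x^{\sigma}A(x,Fx),\\
\MP&:\quad \neg\neg\exists x^{\sigma}\,t(x)=_{\N}0\imp\exists x^{\sigma}\,t(x)=_{\N}0,\\
\IP&:\quad (\neg A\imp\exists x^{\sigma}B(x))\imp\exists x^{\sigma}(\neg A\imp B(x))\qquad(x\text{ not free in }A).
\end{align*}
The law of excluded middle $\LEM$ implies $\MP$ and $\IP$. The schema $\BR$ adds, for all types $\tau$ and $\sigma$, a constant satisfying
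\[
\BR^{\tau,\sigma}(Y,G,H)(a)=
\begin{cases}
G(a)&\text{if }Y(\widehat a)<\lh a,\\
H(a,\lambda x^{\tau}.\BR^{\tau,\sigma}(Y,G,H)(a*\seq x))&\text{otherwise}.
\end{cases}
\]
Here the values have type $\sigma$, the variable $a$ ranges over coded finite sequences of type $\tau$, and $\widehat a$ is $a$ followed by zeros.

Let $D_\sigma$ be the Scott domain of partial continuous functionals of type $\sigma$ over $D_\N=\N_\bot$. Its compact elements have an enumeration $c^\sigma_0,c^\sigma_1,\dots$ for which order, consistency, joins, application and the formation of step functions are recursive. An element is \emph{computable} if the compact elements below it form an r.e.\ set. The \emph{total} elements of $D_\N$ are the numbers, and a function is total if it maps total elements to total elements. Identifying total elements which have the same numerical values on total arguments gives the Kleene--Kreisel continuous functionals $\Ct_\sigma$. We use the following standard facts~\cite{Berger,Ershov,LongleyNormann,Scarpellini}.

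\begin{fact}\label{fact:Density}
\leavevmode
\begin{enumerate}
\item \textup{(Effective density)} Above each compact element of $D_\sigma$ there is a computable total element, which can be found effectively.
\item $\Ct$ is a model of $\HAw+\BR$, and every closed term denotes the class of a computable total element.
\end{enumerate}
\end{fact}

\begin{definition}
The theory $\HAC$ extends $\HAw$ by a constant for each computable total element and by all closed equations $s=_\sigma t$ that are true in $\Ct$. Its fragment $\HAr$ has only the additional constants and equations of type $\N\to\N$.
\end{definition}

Thus $\HAC$ contains $\HAw+\BR$. It also contains the fan functional and modified bar recursion~\cite{BergerOliva}. The fragment $\HAr$ merely adds symbols for recursive functions and true universal numerical statements about them.

We shall use the following consequence of modified realizability~\cite[Chapter~5]{Kohlenbach}. It applies because the additional axioms of $\HAC$ are $\exists$-free.

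\begin{fact}\label{fact:mr}
Every $\exists$-free theorem of $\HAC+\AC+\IP$ is a theorem of $\HAC$.
\end{fact}

\begin{notations*}
We identify the set $\N^*$ of finite sequences with $\N$ by a bijective coding. The letters $a,b,c,s$ range over $\N^*$. We write $\nil$ for the empty sequence, $*$ for concatenation, $\lh a$ for the length of $a$, and $\overline\alpha n$ for the first $n$ entries of a finite or infinite sequence $\alpha$. For predicates, $P\subseteq Q$ means $\forall a[P(a)\imp Q(a)]$. Predicates may have parameters. Pairs of functions are coded as functions $\seq{r,r'}$, with projections $(\cdot)_0$ and $(\cdot)_1$. Ordinals below $\ez$ are identified with their standard notations.
\end{notations*}

\section{Provable bar induction}\label{sec:Statement}
A predicate $B$ on $\N^*$ is a \emph{bar} if $\forall\alpha\exists n\,B(\overline\alpha n)$. It is \emph{monotone} if $B(a)$ implies $B(a*b)$. Put
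\begin{align*}
\Ind(Q)&\equiv\forall a\,[\forall n\,Q(a*\seq n)\imp Q(a)],\\
\BI(B,Q)&\equiv B\subseteq Q\wedge\Ind(Q)\imp Q(\nil).
\end{align*}
\emph{Decidable bar induction} $\BID$ is the schema which says that $\BI(B,Q)$ holds whenever $B$ is a decidable monotone bar. By Howard~\cite{Howard68}, it is provable in $\HAw+\BR+\AC+\MP+\IP$.

\begin{definition}
A \emph{ranking} of a set $B\subseteq\N^*$ is a function $o$ from $\N^*$ to the ordinals below some $\delta<\ez$ such that $o(a*\seq n)<o(a)$ for all $a\notin B$ and all $n$.
\end{definition}

A recursive set is represented in $\HAr$ by the constant for its characteristic function. We can now state the main theorem.

\begin{theorem}\label{thm:Main}
For a recursive monotone set $B\subseteq\N^*$, the following are equivalent.
\begin{enumerate}
\item\label{it:rank} $B$ has a recursive ranking.
\item\label{it:rec} $\HAr\vdash\BI(B,Q)$ for every predicate $Q$.
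\item\label{it:MP} $\HAC+\AC+\MP\vdash\BI(B,Q)$ for every predicate $Q$.
\item\label{it:IP} $\HAC+\AC+\IP\vdash\BI(B,Q)$ for every predicate $Q$.
\item\label{it:LEM} $\HAC+\LEM\vdash\BI(B,Q)$ for every predicate $Q$.
\end{enumerate}
\end{theorem}

There are recursive monotone bars without rankings for which $\HAw+\BR$ proves the bar property (Section~\ref{sec:TI}). Hence none of these theories proves $\BID$.

In the second theorem, \emph{continuous choice} says that if $\forall\alpha\exists\beta\,A(\alpha,\beta)$, then $\forall\alpha\,A(\alpha,F\alpha)$ for some pointwise continuous $F\colon\Baire\to\Baire$. The \emph{full fan theorem} says that every bar of the binary tree is uniform.

\begin{theorem}\label{thm:Topos}
There is a Grothendieck topos whose full type structure over $\N$ satisfies $\HAC+\MP$, in which dependent choice, continuous choice and the full fan theorem hold, and in which $\BID$ fails. Consequently, $\IZF$ with these principles and bar recursion of all finite types does not prove $\BID$.
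\end{theorem}

Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Proof}, and Theorem~\ref{thm:Topos} in Section~\ref{sec:Topos}.

\section{Extraction of rankings}\label{sec:Extraction}
Throughout Sections~\ref{sec:Extraction}--\ref{sec:Proof}, $B$ is a recursive monotone subset of $\N^*$.

\subsection{Independent families}
A function $\gamma\colon\N^3\to\{0,1\}$ determines sets
\[
X_a:=\{n\mid\exists m\;\gamma(a,n,m)=1\},\qquad Z:=\gamma\oplus\bigoplus_aX_a .
\]
We call $\gamma$ \emph{independent} if no $X_a$ is recursive in $\gamma\oplus\bigoplus_{b\neq a}X_b$. There is a primitive recursive independent $\gamma$, because there is a recursively independent, uniformly r.e.\ sequence of sets~\cite{Sacks}. For the exact criterion of Theorem~\ref{thm:Main} we use a generic $\gamma$ instead.

\begin{lemma}\label{lem:Generic}
If $B$ has no recursive ranking, then there is an independent $\gamma$ such that $B$ has no $Z$-recursive ranking.
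\end{lemma}
\begin{proof}
For $h\colon\N^2\to\N$, let $\gamma(a,n,m)=1$ if and only if $h(a,n)=m+1$. Then $X_a=\{n\mid h(a,n)>0\}$, and $Z$ is recursive in $h$. By the Baire category theorem, it suffices to show that two countable families of sets of functions $h$ are nowhere dense. Below, $p$ and $q$ are finite partial functions from $\N^2$ to $\N$, and $\Phi$ is an oracle machine.

First, consider the set of $h$ for which $\Phi$ computes $X_a$ from $\gamma\oplus\bigoplus_{b\neq a}X_b$. Given $p$, choose $n$ with $(a,n)\notin\operatorname{dom}p$, and extend $p$ by $p(a,n)=0$. If no member of the set extends $p$, we are done. Otherwise, for some $h\supseteq p$ the machine answers that $n\notin X_a$. The oracle values which it uses are determined by some $q$ with $p\subseteq q\subseteq h$. Choose $m$ such that $\gamma(a,n,m)$ is not used, and change $q(a,n)$ to $m+1$. The result extends the original $p$, and on all its extensions $\Phi$ gives the same, now incorrect, answer.

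Second, for $\delta<\ez$ consider the set of $h$ for which $\Phi^h$ is a ranking of $B$ below $\delta$. Suppose that this set is dense among the extensions of $p$. Then, given $q\supseteq p$ and $a$, we can search for $q'\supseteq q$ such that $\Phi^{q'}(a)$ converges. Hence there is a recursive family $(q_a)$ such that $p\subseteq q_{\nil}$, $q_a\subseteq q_{a*\seq n}$, and $o(a):=\Phi^{q_a}(a)$ converges. Each $q_{a*\seq n}$ extends to some $h$ in the set, and $\Phi^h$ agrees with $o$ at $a$ and at $a*\seq n$. Thus $o$ is a recursive ranking of $B$, a contradiction.
\end{proof}

\subsection{Arithmetic with an uninterpreted predicate}
Fix $\gamma$. Let $\mu(j)$ be one more than the code of the halting computation of the $j$-th machine with oracle $Z$, and let $\mu(j)=0$ if that machine does not halt.

\begin{definition}
The theory $\Hs$ is intuitionistic first-order arithmetic with a function symbol for each function primitive recursive in $\mu$, a relation symbol for \emph{each} relation on $\N$, and one further unary predicate symbol $I$. Its axioms are the equality axioms, induction for all formulas, and all true sentences which contain none of $I$, $\exists$, $\vee$.

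The theory $\Ps$ has classical logic, the same function symbols, and only the relation symbols $=$ and $I$. Its axioms are the equality axioms, induction for all formulas, and all true universal sentences without $I$.
\end{definition}

By the choice of $\mu$, both theories have the following property.
\begin{equation}\label{eq:Search}
\parbox{0.85\textwidth}{The characteristic function of every $Z$-r.e.\ relation $R(\vec x,y)$ is given by a term. There is also a term $t$ such that $R(\vec x,t(\vec x))$ holds whenever $\exists y\,R(\vec x,y)$.}
\end{equation}

\begin{proposition}\label{prop:Extraction}
If $\Hs\vdash\BI(B,I)$ or $\Ps\vdash\BI(B,I)$, then $B$ has a $Z$-recursive ranking.
\end{proposition}

The proof uses the classical ordinal analysis of $\T$ in its effective form~\cite{Tait,Schwichtenberg,Howard80}. Recall that $\nu\colon\N^*\to\N$ is a \emph{neighbourhood function} of $Y\colon\Baire\to\N$ if $\{c\mid\nu(c)>0\}$ is a bar and $\nu(c)>0$ implies $\nu(c*b)=\nu(c)=Y(c*\beta)+1$ for all $b$ and $\beta$.

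\begin{fact}\label{fact:Tait}
Every closed term $Y\colon\Baire\to\N$ of $\T$ has a recursive neighbourhood function $\nu$ such that $\{c\mid\nu(c)>0\}$ has a recursive ranking.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:Extraction}]
Let $\alpha$ be a function variable. In the given derivation, replace $I(a)$ by
\[
\overline\alpha\lh a=a\imp\exists n\,B(\overline\alpha n).
\]
This predicate provably contains $B$ and is inductive. We obtain a derivation of $\exists n\,B(\overline\alpha n)$ in finite-type arithmetic with a symbol for $\mu$, from true additional axioms.

In the case of $\Hs$, the derivation is intuitionistic and the additional axioms are $\exists$-free, so they are their own modified realizability interpretations. (Modified realizability does not require prime formulas to be decidable.) In the case of $\Ps$, the prime formulas are decidable and the additional axioms are universal, so we can apply the negative translation and the Dialectica interpretation. In both cases~\cite{Kohlenbach} we get a closed term $t$ of $\T$ such that
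\begin{equation}\label{eq:Term}
B(\overline\alpha(t\mu\alpha))\quad\text{for all }\alpha.
\end{equation}
It remains to replace $\mu$ by $Z$.

For a function $\varphi$, let $\varphi\otimes a$ be the sequence of the coded pairs $(\varphi(i),a_i)$ for $i<\lh a$. Apply Fact~\ref{fact:Tait} to $Y:=\lambda\beta.\,t(\pi_0\circ\beta)(\pi_1\circ\beta)$, where $\pi_0,\pi_1$ decode pairs. We obtain $\nu$ and a ranking $o_\nu$. The set $S:=\{c\mid0<\nu(c)\leq\lh c\}$ is recursive and monotone. It has the recursive ranking $o$ given by $o(c)=\omega+o_\nu(c)$ if $\nu(c)=0$, and $o(c)=\max(\nu(c)-\lh c,0)$ otherwise. Let $\delta<\ez$ be a strict bound for $o$.

If $\mu\otimes a\in S$, then $t\mu\widehat a<\lh a$, so $a\in B$ by \eqref{eq:Term} and monotonicity. Let $\mu_k(j)$ be $\mu(j)$ if the $j$-th machine halts within $k$ steps, and $0$ otherwise. This approximation is $Z$-recursive. Each of its values changes at most once, from $0$ to a positive number. If $a\notin B$, then $\mu_k\otimes a\notin S$ for all large $k$.

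For $a\notin B$, define $k(a)$ by recursion on $\lh a$ as the least $k$ such that $\mu_k\otimes a\notin S$ and $k\geq k(b)$ for all proper initial segments $b$ of $a$. Put $c:=\mu_{k(a)}\otimes a$ and $\delta_i:=o(\overline ci)$ for $i\leq\lh a$. No initial segment of $c$ is in $S$, so $\delta_0>\dots>\delta_{\lh a}$. Define
\[
o^*(a):=\sum_{i<\lh a,\ \mu_{k(a)}(i)=0}\omega^{\delta_i}\;+\;\omega^{\delta_{\lh a}}\cdot2,
\]
and put $o^*(a):=0$ for $a\in B$. Then $o^*$ is $Z$-recursive and bounded by $\omega^\delta$.

Let $a\notin B$ and $a'=a*\seq n$. We show that $o^*(a')<o^*(a)$. This is clear if $a'\in B$. Otherwise let $\delta'_i$ be the ordinals associated with $a'$. We distinguish two cases.
\smallskip

\noindent\emph{$\mu_{k(a)}$ and $\mu_{k(a')}$ agree below $\lh a$}: Then $\delta'_i=\delta_i$ for $i\leq\lh a$. The last summand $\omega^{\delta_{\lh a}}\cdot2$ is replaced by at most $\omega^{\delta_{\lh a}}+\omega^{\delta'_{\lh a+1}}\cdot2$, which is smaller.
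\smallskip

\noindent\emph{They first differ at $i<\lh a$}: Then $\mu_{k(a)}(i)=0\neq\mu_{k(a')}(i)$, and $\delta'_j=\delta_j$ for $j\leq i$. The summands with index below $i$ are unchanged. In $o^*(a)$ they are followed by $\omega^{\delta_i}$. In $o^*(a')$ they are followed by finitely many smaller powers of $\omega$.
\end{proof}

\section{Realizability relative to a predicate}\label{sec:Realizability}
In this section we interpret $\HAC+\AC+\MP$ in $\Hs$.

\subsection{Names and operations}
For a type $\sigma$, define compact elements $u_\sigma(s)$ as follows. Put $u_\sigma(\nil):=\bot$. Let $u_\sigma(s*\seq i)$ be $u_\sigma(s)\sqcup c^\sigma_i$ if this join exists, and $u_\sigma(s)$ otherwise. A function $\xi\in\Baire$ \emph{enumerates} the element $\bigsqcup_nu_\sigma(\overline\xi n)$. It is a \emph{name} of $x\in\Ct_\sigma$ if this element is total and represents $x$.

\begin{lemma}\label{lem:Names}
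\leavevmode
\begin{enumerate}
\item\label{it:ext} If $d\sqsupseteq u_\sigma(s)$, then $s$ extends to a function which enumerates $d$.
\item\label{it:dense} Each $s$ extends to a name $\xi^\sigma_s$ which is recursive uniformly in $s$. Let $x^\sigma_s$ be the element it names. Each $F\in\Ct_{\sigma\to\N}$ takes each of its values at some $x^\sigma_s$, and distinct elements of $\Ct_{\sigma\to\tau}$ differ at some $x^\sigma_s$.
\item\label{it:app} A name of $Fx$ can be computed from names of $F$ and $x$. Numbers and numerical functions can be computed from their names, and conversely.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{it:ext}), continue $s$ by the indices of all compact elements below $d$. The first part of (\ref{it:dense}) follows by effective density. For the rest, a numerical value at a total argument is already attained at a compact element $c^\sigma_i$ below that argument, and hence at $x^\sigma_{\seq i}$. For (\ref{it:app}), given names $\eta$ of $F$ and $\xi$ of $x$, list the indices of $u_{\sigma\to\tau}(\overline\eta n)(u_\sigma(\overline\xi n))$. The last assertion is clear.
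\end{proof}

An \emph{operation} is an oracle machine $M$ with finitely many function arguments $\vec\beta$. It may also read $\gamma$, and it may ask \emph{questions} of the form ``$n\in X_a$?''. We say that $M(\vec\beta)$ is \emph{defined} if the machine halts on every numerical input. In that case $M(\vec\beta)$ denotes the function computed. The \emph{support} $\supp(M;\vec\beta)$ is the set of those $a$ such that, on some input, a question about $X_a$ is asked. An operation is \emph{pure} if it never asks questions.

The next lemma is the key to the interpretation of $\AC$.

\begin{lemma}\label{lem:Abs}
For each operation $E(\rho,\xi_1,\dots,\xi_k)$ and types $\sigma_1,\dots,\sigma_k$, there is an operation $\Abs_E(\rho)$ with the following property. Suppose that $E(\rho,\vec\xi)$ is defined for all names $\vec\xi$ of these types, and that $E(\rho,\vec\xi)(0)$ depends only on the elements $\vec x$ named by $\vec\xi$. Then $\Abs_E(\rho)$ is defined and names some $F\in\Ct_{\sigma_1\to\dots\to\sigma_k\to\N}$ with $F\vec x=E(\rho,\vec\xi)(0)$. Moreover,
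\begin{equation}\label{eq:AbsSupp}
\supp(\Abs_E;\rho)\subseteq\bigcup_{s_1,\dots,s_k}\supp(E;\rho,\xi^{\sigma_1}_{s_1},\dots,\xi^{\sigma_k}_{s_k}).
\end{equation}
\end{lemma}
\begin{proof}
On an input which codes $(s_1,\dots,s_k,m)$, run $E$ on input $0$ for $m$ steps with $s_i$ in place of $\xi_i$. Abandon the run if it tries to read beyond the end of some $s_i$. If the run halts with value $n$, output the index of the step function
\[
(u_{\sigma_1}(s_1),\dots,u_{\sigma_k}(s_k))\mapsto n.
\]
Otherwise output an index of $\bot$. The run is an initial part of the run of $E$ on the recursive names $\xi^{\sigma_i}_{s_i}$. This proves \eqref{eq:AbsSupp}.

Suppose that $\vec s$ and $\vec s\,'$ yield the values $n$ and $n'$, and that $u_{\sigma_i}(s_i)$ and $u_{\sigma_i}(s'_i)$ are consistent for each $i$. By density there is a total element above both. By Lemma~\ref{lem:Names}(\ref{it:ext}), $s_i$ and $s'_i$ extend to names of the same element. Hence $n=n'$. Therefore the listed step functions have a join $f$, and $\Abs_E(\rho)$ enumerates $f$.

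Finally, let $\vec\xi$ enumerate total elements $\vec d$. The computation of $E(\rho,\vec\xi)(0)$ reads only finitely much of $\vec\xi$, so it is one of the runs above. Hence $f\vec d=E(\rho,\vec\xi)(0)$, and in particular $f$ is total.
\end{proof}

We define $r\cdot\beta$ to be the operation which runs the machine with index $r(0)$ on the arguments $r$ and $\beta$. For an operation $M(\vec\rho,\beta)$, put $\Lambda\beta.M(\vec\rho,\beta):=\seq i*\seq{\vec\rho}$, where $i$ is the index of the machine which decodes $\vec\rho$ from its first argument and then runs $M$. This is a pure, everywhere defined operation of $\vec\rho$. The application $(\Lambda\beta.M(\vec\rho,\beta))\cdot\beta$ has the same value and the same support as $M(\vec\rho,\beta)$.

\subsection{Safe functions}
A \emph{program} is the index of an operation without function arguments. Any ordinary mathematical statement about programs, or about the functions which they compute, is expressed in $\Hs$ by a relation symbol. We indicate this by quotation marks. Put
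\[
\Safe(e)\equiv\text{``$e$ is defined''}\wedge\forall a\,[\text{``$a\in\supp(e)$''}\imp I(a)].
\]
Within $\Hs$, a \emph{safe function} is one given by a program $e$ with $\Safe(e)$, and quantifiers over safe functions range over such programs. For safe $\vec\beta$, we say that $M(\vec\beta)$ is \emph{safely defined} if
\[
\text{``$M(\vec\beta)$ is defined''}\wedge\forall a\,[\text{``$a\in\supp(M;\vec\beta)$''}\imp I(a)].
\]
True implications between quoted statements are axioms of $\Hs$. We may therefore use ordinary mathematics freely, with one restriction: it supplies no witnesses and no case distinctions other than those given by \eqref{eq:Search}. For example, the number named by a safe name of type $\N$ is given by a term in its program.

\begin{lemma}\label{lem:Safe}
$\Hs$ proves the following for safe $\vec\beta$.
\begin{enumerate}
\item If $M(\vec\beta)$ is safely defined, then its value is safe. In particular, recursive functions, $\gamma$, and the values of pure operations at safe arguments are safe.
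\item If $N_1(\vec\beta),\dots,N_k(\vec\beta)$ are safely defined and $M$ is safely defined at their values, then the composite operation is safely defined at $\vec\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, substitute the programs for $\vec\beta$ into $M$. In both items, the support of the composite machine is contained in the union of the supports of its finitely many components. These supports are $Z$-r.e.\ uniformly in the programs. Thus, given $a$ in the support of the composite, we can use \eqref{eq:Search} to select a component whose support contains $a$. This gives $I(a)$.
\end{proof}

\subsection{The interpretation}
We define relations $r\approx_wr':A$ for $w\in\{0,1\}$. They say that $r$ and $r'$ are equal realizers of $A$ at stage $w$.

Stage $1$ is ordinary mathematics. Function quantifiers range over all of $\Baire$, and $A$ may have arbitrary parameters from $\Ct$.

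Stage $0$ is a formula of $\Hs$. The functions $r,r'$ are safe, function quantifiers range over safe functions, parameters are given by safe names, and ``defined'' means ``safely defined''.

\begin{definition}
No pair realizes $\bot$. The other clauses are
\begin{align*}
r\approx_wr':s=t\quad&\text{iff $s=t$ holds in $\Ct$},\\
r\approx_wr':A\wedge A'\quad&\text{iff $(r)_0\approx_w(r')_0:A$ and $(r)_1\approx_w(r')_1:A'$},\\
r\approx_wr':A\imp A'\quad&\text{iff $r\cdot p\approx_wr'\cdot p':A'$ whenever $p\approx_wp':A$},\\
r\approx_wr':\forall x\,A(x)\quad&\text{iff $r\cdot\xi\approx_wr'\cdot\xi':A(x)$ whenever $\xi,\xi'$ name the same $x$},\\
r\approx_wr':\exists x\,A(x)\quad&\text{iff $(r)_0,(r')_0$ name the same $x$ and $(r)_1\approx_w(r')_1:A(x)$}.
\end{align*}
The applications on the right are required to be defined at stage $w$. At stage $0$, every clause has the additional conjunct ``$r\approx_1r':A$''. We say that $r$ \emph{realizes} $A$ at stage $w$ if $r\approx_wr:A$.
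\end{definition}

The parameters of $A$ occur in $r\approx_0r':A$ only inside quoted statements about the elements which they name. Hence $\Hs$ proves that the formula does not depend on the choice of names, and that substituting a term has the same effect as substituting a name of its value.

\begin{lemma}\label{lem:Negative}
For each $\exists$-free formula $A$ there is a recursive function $e_A$ such that, at both stages and for all parameters, the following hold. If $r\approx_wr':A$, then $A$ is true in $\Ct$. If $A$ is true in $\Ct$, then $e_A$ realizes $A$.
\end{lemma}
\begin{proof}
By induction on $A$. Take $\lambda n.0$ for prime formulas, $\seq{e_A,e_{A'}}$ for $A\wedge A'$, $\Lambda p.e_{A'}$ for $A\imp A'$, and $\Lambda\xi.e_A$ for $\forall xA$. The first assertion need only be checked at stage $1$, where every element of $\Ct$ has a name.
\end{proof}

\begin{proposition}[Soundness]\label{prop:Soundness}
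If $\HAC+\AC+\MP$ proves a sentence $A$, then there is a program $r$ such that $\Hs\vdash\Safe(r)\wedge r\approx_0r:A$.
\end{proposition}
\begin{proof}
By induction on Hilbert-style derivations, we realize the universal closure of each derived formula. We suppress the initial abstractions over names of the parameters. Each realizer is verified first at stage $1$. The results of that verification are axioms of $\Hs$, and they give the additional conjuncts at stage $0$.
\medskip

\noindent\emph{Logic}: We use the usual realizers built from $\Lambda$, application, pairing and projections. For example, $\Lambda p.\Lambda q.p$ and $\Lambda p.\Lambda q.\Lambda z.(p\cdot z)\cdot(q\cdot z)$ realize the two axioms for implication, and modus ponens is interpreted by application.

By Lemma~\ref{lem:Names}(\ref{it:app}), a pure operation computes a name $\eta_t$ of the value of a term $t$ from names of its variables. The axioms $\forall xA\imp A(t)$ and $A(t)\imp\exists xA$ are realized by $\Lambda p.p\cdot\eta_t$ and $\Lambda p.\seq{\eta_t,p}$. The two quantifier rules turn a realizer $r$ of the premise into $\Lambda p.\Lambda\xi.(r\cdot\xi)\cdot p$ and $\Lambda p.(r\cdot(p)_0)\cdot(p)_1$. Superfluous parameters are instantiated by recursive names.

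In each case the verification consists of unfolding the clauses, and it is intuitionistic. At stage $0$, the hypotheses say that each application which is actually evaluated is safely defined. Lemma~\ref{lem:Safe} then applies to the whole expression.
\medskip

\noindent\emph{Equality, extensionality, successor axioms and equations}: These are $\exists$-free and true in $\Ct$, so Lemma~\ref{lem:Negative} applies.
\medskip

\noindent\emph{Induction}: Let $p\approx_wp':A(0)$ and $q\approx_wq':\forall n[A(n)\imp A(n+1)]$. Let $\underline n$ be a canonical name of $n$. Let $M$ be the operation which computes
\[
M(p,q,0)=p,\qquad M(p,q,n+1)=(q\cdot\underline n)\cdot M(p,q,n)
\]
by recursive calls. Its support at $n+1$ is contained in the union of its support at $n$ and the supports of the two applications. By induction on $n$, arguing as in Lemma~\ref{lem:Safe}, both $M(p,q,n)$ and $M(p',q',n)$ are defined at stage $w$ and are equal realizers of $A(n)$. At stage $0$ this is an instance of induction in $\Hs$. The realizer of $\forall nA(n)$ reads $n$ from a given name and runs $M$.
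\medskip

\noindent$\MP$: Suppose that a pair realizes $\neg\neg\exists x^\sigma\,t(x)=0$ at stage $w$, and hence at stage $1$. Then $t(x)=0$ for some $x\in\Ct_\sigma$, since otherwise every function would realize $\neg\exists x\,t(x)=0$ at stage $1$. By Lemma~\ref{lem:Names}(\ref{it:dense}) there is a least $s$ with $t(x^\sigma_s)=0$. The realizer searches for this $s$ and returns $\seq{\xi^\sigma_s,\lambda n.0}$. The result does not depend on the names of the parameters. The search is a pure operation of those names, so it is safely defined.
\medskip

\noindent$\AC$: Let $r\approx_wr':\forall x^\sigma\exists y^\tau A(x,y)$, where $\tau=\tau_1\to\dots\to\tau_k\to\N$. For each $x\in\Ct_\sigma$, the stage $1$ relation shows that all the functions $(r\cdot\xi)_0$ and $(r'\cdot\xi)_0$, with $\xi$ a name of $x$, name one element $y_x$.

Let $E(r,\xi,\xi_1,\dots,\xi_k)$ compute, on every input, the number obtained by applying the element named by $(r\cdot\xi)_0$ to those named by $\xi_1,\dots,\xi_k$. Its only questions are those asked in computing $r\cdot\xi$. By Lemma~\ref{lem:Abs}, $\Abs_E(r)$ and $\Abs_E(r')$ are defined and name the same $F\in\Ct_{\sigma\to\tau}$, given by $Fx=y_x$. We take the realizer
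\[
\Lambda r.\seq{\Abs_E(r),\ \Lambda\xi.(r\cdot\xi)_1}.
\]
The second components obtained from $r$ and $r'$ are equal realizers of $\forall x\,A(x,Fx)$ by the assumption on $r$ and $r'$.

It remains to see, at stage $0$, that $\Abs_E(r)$ is safely defined; the argument for $r'$ is the same. Let $a\in\supp(\Abs_E;r)$. By \eqref{eq:AbsSupp}, $a$ lies in the support of $r\cdot\xi^\sigma_s$ for some $s$. This condition is $Z$-r.e., so such an $s$ is given by a term, by \eqref{eq:Search}. The name $\xi^\sigma_s$ is recursive, hence safe. Thus $r\cdot\xi^\sigma_s$ is safely defined by the assumption on $r$. Therefore $I(a)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:Proof}
Consider the following predicate, in which $\gamma$ is a variable:
\[
K(a)\equiv\exists f^{\N\to\N}\,\forall n\forall m\,[\gamma(a,n,m)=1\imp\gamma(a,n,fn)=1].
\]
For a given value of $\gamma$, let $f_a(n)$ be the least $m$ with $\gamma(a,n,m)=1$ if $n\in X_a$, and $0$ otherwise. Then $f_a$ is a witness for $K(a)$, and it is computable from $\gamma$ and $X_a$. Conversely, every witness $f$ computes $X_a$ with the help of $\gamma$, because $n\in X_a$ if and only if $\gamma(a,n,fn)=1$.

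In the next two lemmas, $\Hs$ and $\Ps$ are formed from an independent function $\gamma$, which also interprets the variable $\gamma$. If this function is recursive, the same proofs apply when the variable in $K$ is replaced by a closed term for it.

\begin{lemma}\label{lem:MPcase}
If $\HAC+\AC+\MP\vdash\BI(B,K)$, then $\Hs\vdash\BI(B,I)$.
\end{lemma}
\begin{proof}
Let $k(\xi)$ be the operation which reads the number $a$ named by $\xi$ and returns a name of $f_a$, paired with the realizer of the matrix of $K$ given by Lemma~\ref{lem:Negative}. Its support is $\{a\}$. At stage $1$, $k(\xi)$ always realizes $K(a)$. At stage $0$, $\Hs$ proves:
\begin{enumerate}
\item[(i)] If $I(a)$ and $\xi$ is a safe name of $a$, then $k(\xi)$ is safely defined and realizes $K(a)$.
\item[(ii)] If $r\approx_0r':K(a)$, then $I(a)$.
\end{enumerate}
Item (i) is immediate. For (ii), let $e$ be the safe program for $r$. Since $(r)_0$ names a witness for $K(a)$, the set $X_a$ is recursive in $r$ and $\gamma$. By independence, $a\in\supp(e)$. Hence $I(a)$.

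Now argue in $\Hs$, assuming $B\subseteq I$ and $\Ind(I)$. We claim that $\Lambda\xi.\Lambda p.k(\xi)$ realizes both $B\subseteq K$ and $\Ind(K)$. This is clear at stage $1$. At stage $0$, by (i) it suffices to derive $I(a)$ from a pair of equal realizers of the premise. If the premise is $B(a)$, then $a\in B$, and so $I(a)$. If the premise is $\forall n\,K(a*\seq n)$, apply its realizers to $\underline n$. By (ii) we get $I(a*\seq n)$ for every $n$, and so $I(a)$.

By Proposition~\ref{prop:Soundness}, applied to $\forall\gamma\,\BI(B,K)$ and a safe name of $\gamma$, the formula $K(\nil)$ is realized at stage $0$. Hence $I(\nil)$ by (ii).
\end{proof}

\begin{lemma}\label{lem:LEMcase}
If $\HAC+\LEM\vdash\BI(B,K)$ or $\HAC+\AC+\IP\vdash\BI(B,\neg\neg K)$, then $\Ps\vdash\BI(B,I)$.
\end{lemma}
\begin{proof}
The formula $\BI(B,\neg\neg K)$ becomes $\exists$-free when $\neg\neg\exists f$ is rewritten as $\neg\forall f\neg$. By Fact~\ref{fact:mr}, the second hypothesis implies the first. So fix a derivation of $\BI(B,K)$ in $\HAC+\LEM$. It involves finitely many types and finitely many terms $t(\vec y)$.

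A \emph{combination} is a well-typed expression built by application from symbols for the following elements of $\Ct$: the finitely many $\lambda\vec y.t$, the numbers, the elements $x^\sigma_s$ of the types involved, $\gamma$, and the functions $f_a$. By Lemma~\ref{lem:Names}, a name of the value of a combination $v$ can be computed uniformly from $\gamma$ and those $X_a$ for which $f_a$ occurs in $v$. By Lemma~\ref{lem:Names}(\ref{it:dense}), inequality of values is $Z$-r.e. Thus equality of values is expressed by a quantifier-free formula of $\Ps$.

Interpret equality as equality of values, and interpret $t(\vec v)$ as the combination $(\lambda\vec y.t)\vec v$. Let the variables of type $\sigma$ range over the combinations $v$ of type $\sigma$ such that
\[
\forall a\,[f_a\text{ occurs in }v\imp I(a)].
\]
These domains are inhabited and closed under application. The equations, the equality and successor axioms, and compatibility with substitution follow from true universal sentences. Extensionality holds because distinct values differ at some $x^\sigma_s$, with $s$ given by a term, by \eqref{eq:Search}. The value of a combination of type $\N$ is given by a term, so the induction axioms follow from induction in $\Ps$. Hence $\Ps$ proves the translation of $\BI(B,K)$.

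The statement that $v$ is a witness for $K(a)$ is co-r.e.\ in $Z$, so it is equivalent in $\Ps$ to a quantifier-free formula. The combination $f_a$ is a witness, and by independence the symbol $f_a$ occurs in every combination which is a witness. These are true universal sentences. Therefore $\Ps$ proves that the translation of $K(a)$ is equivalent to $I(a)$.
\end{proof}

We now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that $o$ is a recursive ranking of $B$ below $\delta<\ez$. This property of $o$ is expressed by an axiom of $\HAr$. Transfinite induction up to $\delta$ is derivable from ordinary induction for every formula~\cite{Gentzen,Troelstra}. Applying it to $\forall a[o(a)=x\imp Q(a)]$ gives $\BI(B,Q)$. The same derivation works in $\HAC$. Thus (\ref{it:rank}) implies the other four items.

Conversely, suppose that $B$ has no recursive ranking, and choose $\gamma$ by Lemma~\ref{lem:Generic}. By Proposition~\ref{prop:Extraction}, neither $\Hs$ nor $\Ps$ proves $\BI(B,I)$. Hence (\ref{it:MP}) fails by Lemma~\ref{lem:MPcase}, and (\ref{it:rec}), (\ref{it:IP}) and (\ref{it:LEM}) fail by Lemma~\ref{lem:LEMcase}.
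\end{proof}

\begin{remark}
The proof shows what independence of premise does in Howard's theorem. Our realizer of $\Ind(K)$ is safely defined only on correct realizers of the premise. With $\IP$ and $\AC$ one could turn it into a total step functional, to which bar recursion applies. Note also that, by Lemma~\ref{lem:Negative}, item (\ref{it:MP}) remains equivalent to the others if all $\exists$-free sentences true in $\Ct$ are added as axioms.
\end{remark}

\section{A sheaf model}\label{sec:Topos}
We prove Theorem~\ref{thm:Topos}. Let $\mathcal E$ be the topos of sheaves on the category of \emph{all} subspaces of $\Baire$ and continuous maps, with open covers as coverings. Up to homeomorphism, this category has finite products and contains the convergent sequence $\N_\infty$. We write $X\Vdash A$ for the forcing relation.

Each topological space $V$ determines the sheaf $yV$ of continuous maps into $V$, and $y\N$ is the natural numbers object. Every open cover of an object has a refinement by disjoint clopen sets. Hence, if $X\Vdash\exists z\,A(z)$, then $X\Vdash A(z)$ for a section $z$ over $X$ itself.

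\subsection{Principles which hold in the model}
We use the fact that the $\Ct_\sigma$ are the finite types over the discrete space $\N$ in the cartesian closed category of sequential spaces~\cite{ELS,LongleyNormann}.

\begin{lemma}\label{lem:Positive}
The finite type $\sigma$ is interpreted in $\mathcal E$ by $y\Ct_\sigma$. The topos satisfies $\HAC$, $\MP$, dependent choice, continuous choice and the full fan theorem.
\end{lemma}
\begin{proof}
Let $V$ and $W$ be sequential spaces. A section of $yW^{yV}$ over $X$ is a natural transformation $yX\times yV\to yW$. By naturality with respect to points, it is given by composition with a function $X\times V\to W$. Testing on $\N_\infty$ shows that this function is sequentially continuous. Conversely, each sequentially continuous function gives such a transformation, because the objects of the site are metrizable. Thus $yW^{yV}\cong y(W^V)$, which proves the first assertion. Application is computed pointwise, so all equations true in $\Ct$ are valid. Hence $\HAC$ holds.
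\medskip

\noindent$\MP$: Let $F\colon X\to\Ct_{\sigma\to\N}$, and suppose that $X\Vdash\neg\neg\exists x\,Fx=0$. Restricting to a point $z\in X$, we see that $F(z)(x)=0$ for some $x\in\Ct_\sigma$. The same $x$ works in a neighbourhood of $z$. Thus $X\Vdash\exists x\,Fx=0$.
\medskip

\noindent\emph{Dependent choice}: Suppose that $X\Vdash\forall z\exists z'A(z,z')$, where the variables range over any sheaf over $X$, and let $z_0$ be a section over $X$. Choose sections $z_{n+1}$ over $X$ with $X\Vdash A(z_n,z_{n+1})$. Since $y\N$ is a countable sum of terminal objects, they form an internal sequence.
\medskip

\noindent\emph{Continuous choice}: Suppose that $X\Vdash\forall\alpha\exists\beta A(\alpha,\beta)$. Instantiating $\alpha$ by the projection $\pi\colon X\times\Baire\to\Baire$ gives a continuous $F\colon X\times\Baire\to\Baire$ with $X\times\Baire\Vdash A(\pi,F)$. Regarded as an internal function, $F$ satisfies $X\Vdash\forall\alpha A(\alpha,F\alpha)$.

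It remains to see that every internal $G\colon\Baire\to\N$ is pointwise continuous. Let $G\colon X\times\Baire\to\N$ and $\alpha\colon X\to\Baire$ be continuous, and let $z\in X$. There are an open $U\ni z$ and an initial segment $s$ of $\alpha(z)$ such that $G$ is constant on $U\times\{\beta\mid\overline\beta\lh s=s\}$ and all values of $\alpha$ on $U$ extend $s$. Then $U$ forces that $\lh s$ is a modulus of $G$ at $\alpha$.
\medskip

\noindent\emph{Fan theorem}: Suppose that $X$ forces $P$ to be a bar of the binary tree. Then $X\times2^\N$ is covered by sets $U\times\{\beta\mid\overline\beta\lh s=s\}$ which force $P(\overline sn)$ for some $n\leq\lh s$. Restricting along $z\mapsto(z,\widehat s)$ gives $U\Vdash P(\overline sn)$. For each $z\in X$, finitely many of these sets cover $\{z\}\times2^\N$. The intersection of their first factors is a neighbourhood of $z$ which forces that $P$ is uniform.
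\end{proof}

\subsection{Failure of bar induction}\label{sec:Failure}
Let $X\subseteq2^\N$ be the space of sequences with finitely many ones. Let $O_k\subseteq X$ consist of the sequences with at least $k$ ones. Each $O_k$ is open and dense in $X$.

For a binary sequence $\chi$, let $T_\chi(a)$ say that $a$ lists, in increasing order, the first $\lh a$ places at which $\chi$ has value $1$. The predicate $B_\chi:=\neg T_\chi$ is decidable and monotone.

\begin{lemma}\label{lem:Failure}
Let $\chi\colon X\to2^\N$ be the inclusion. Then $X$ forces that $B_\chi$ is a bar, and there is a predicate $Q$ over $X$ such that $X\nVdash\BI(B_\chi,Q)$.
\end{lemma}
\begin{proof}
Let $f\colon Y\to X$ and $\alpha\colon Y\to\Baire$ be continuous. The sets $\{z\in Y\mid B_{f(z)}(\overline{\alpha(z)}n)\}$ are open. They cover $Y$, because each $f(z)$ has finitely many ones. Thus $B_\chi$ is forced to be a bar.

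Call a set $A\subseteq Y$ \emph{bad} for $f$ if it is nonempty and $A\cap f^{-1}(O_k)$ is dense in $A$ for every $k$. Let $p$ be the set of maps into $X$ which have no bad set. If $A$ is bad for $f\circ g$, then $g(A)$ is bad for $f$. Hence $p$ is a sieve. A nonempty relatively open subset of a bad set is bad. Hence a map which is locally in $p$ is in $p$, and $p$ is a truth value over $X$.

For the same reason, if the restriction of $f$ to $f^{-1}(O_k)$ is in $p$, then $f$ is in $p$: every bad set for $f$ meets this open set. In other words,
\begin{equation}\label{eq:Peirce}
X\Vdash\forall k\,[(\chi\text{ has at least $k$ ones}\imp p)\imp p].
\end{equation}

Put $Q(a)\equiv T_\chi(a)\imp p$, and argue internally. Clearly $B_\chi\subseteq Q$. Suppose that $\forall n\,Q(a*\seq n)$ and $T_\chi(a)$. If $\chi$ has at least $\lh a+1$ ones, then $T_\chi(a*\seq n)$ for some $n$, and so $p$. Hence $p$ by \eqref{eq:Peirce}. Thus $X\Vdash\Ind(Q)$.

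However, $Q(\nil)$ is equivalent to $p$. The set $X$ is bad for the identity map, so $X\nVdash p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Topos}]
The topos $\mathcal E$ has the required properties by Lemmas~\ref{lem:Positive} and~\ref{lem:Failure}. The assertion about $\IZF$ follows from Fourman's interpretation of $\IZF$ in an arbitrary Grothendieck topos~\cite{Fourman80}, in which the natural numbers, function sets and power sets are those of the topos.
\end{proof}

\section{Applications}\label{sec:Applications}

\subsection{Transfinite induction up to $\ez$}\label{sec:TI}
Let $B_0$ be the set of finite sequences which are not strictly descending sequences of ordinals below $\ez$. It is primitive recursive and monotone. Classical arithmetic with countable choice proves that $B_0$ is a bar. By Spector's theorem~\cite{Spector}, \cite[Chapter~11]{Kohlenbach}, there is a closed bar recursive term $Y_0$ such that
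\begin{equation}\label{eq:Y0}
\HAw+\BR\vdash\forall\alpha\,B_0(\overline\alpha(Y_0\alpha)).
\end{equation}
The set $B_0$ has no ranking of any complexity. Indeed, by transfinite induction, a ranking would be at least $\delta$ at each descending sequence which ends in $\delta$.

Fix a primitive recursive independent $\gamma$, and consider the first-order predicate
\[
Q_0(a)\equiv\forall n\,[\exists m\;\gamma(a,n,m)=1\vee\neg\exists m\;\gamma(a,n,m)=1].
\]

\begin{theorem}\label{thm:TI}
None of $\HAC+\AC+\MP$, $\HAC+\AC+\IP$ and $\HAC+\LEM$ proves $\BID$. The first does not prove $\BI(B_0,Q_0)$, and the second does not prove $\BI(B_0,\neg\neg Q_0)$. Thus neither of the first two proves transfinite induction up to $\ez$ for all formulas of first-order arithmetic.
\end{theorem}
\begin{proof}
The first assertion follows from \eqref{eq:Y0} and Theorem~\ref{thm:Main}. Under $\AC$, the predicate $Q_0$ is equivalent to $K$ for the chosen $\gamma$. Hence the second assertion follows from Lemmas~\ref{lem:MPcase} and~\ref{lem:LEMcase} and Proposition~\ref{prop:Extraction}. Finally, $\BI(B_0,Q)$ follows by transfinite induction on $x<\ez$ for the formula ``every descending sequence which ends in $x$ satisfies $Q$''.
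\end{proof}

\begin{remark}
The failure is not confined to high trees. Let $\varphi_e$ be the $e$-th partial recursive function. Consider the tree consisting of $\nil$ and the sequences $\seq{e,t_0,\dots,t_{k-1}}$ such that, for each $i<k$, $\varphi_e(\seq{e,t_0,\dots,t_{i-1}})$ halts in exactly $t_i$ steps, and these $k$ values form a descending sequence of ordinals. Above each $\seq e$ the tree is a finite chain, so its height is at most $\omega$. If $\varphi_e$ were a ranking of the complement of the tree, that chain would be infinite. Hence none of the theories in Theorem~\ref{thm:Main} proves the induction schema along this primitive recursive bar.
\end{remark}

\subsection{Failure of the rule of bar induction}
A theory is closed under the \emph{rule of bar induction} if it proves $\BI(B,Q)$ for all $Q$ whenever it proves that a predicate $B$ without parameters is a decidable monotone bar. This holds for $\HAw$, as Kawai deduces from his bar theorem~\cite{Kawai}. Both the rule and the bar theorem are lost when bar recursion is added.

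\begin{theorem}
Let $S$ be a theory which contains $\HAw+\BR$ and is contained in one of the three theories of Theorem~\ref{thm:TI}. Then $S$ is not closed under the rule of bar induction. Moreover, there is no closed term $\nu$ such that $S$ proves that $\nu$ is a neighbourhood function of $Y_0$ and proves $\BI(\{a\mid\nu(a)>0\},Q)$ for all $Q$.
\end{theorem}
\begin{proof}
The first assertion follows from \eqref{eq:Y0} and Theorem~\ref{thm:Main}, since the counterexamples $K$ and $\neg\neg K$ belong to the language of $\HAw$.

Suppose that $\nu$ is as in the second assertion. Argue in $S$, assuming $B_0\subseteq Q$ and $\Ind(Q)$. If $\nu(a)>0$, then \eqref{eq:Y0} gives $B_0(a*b)$ for all $b$ of length $\nu(a)$. Hence $Q(a)$ by ordinary induction. Therefore $Q(\nil)$. Thus $S$ proves $\BI(B_0,Q)$ for all $Q$, a contradiction.
\end{proof}

\subsection{Complexity of the induction predicate}
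The predicate $K$ has one existential quantifier in front of a universal formula. Under $\MP$, an existential quantifier is unavoidable. Without $\MP$, and with a parameter in the bar, no quantifier is needed at all.

\begin{proposition}\label{prop:Complexity}
\leavevmode
\begin{enumerate}
\item $\HAw+\BR+\AC+\MP$ proves every instance of $\BID$ in which $B$ is quantifier-free and $Q$ is $\exists$-free.
\item There is an instance of $\BID$, with $B=Q$ quantifier-free, which is not provable in $\HAC+\AC+\IP$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first item, unfold equations of higher type into universal formulas. For quantifier-free $A_0$, quantifier-free choice and $\MP$ give
\[
\neg\forall\vec u\exists\vec v\,A_0(\vec u,\vec v)\leftrightarrow\forall\vec f\exists\vec u\,\neg A_0(\vec u,\vec f\vec u).
\]
An implication $A\imp A'$ between $\exists$-free formulas is equivalent to $\neg(A\wedge\neg A')$. By induction, these two principles therefore make every $\exists$-free formula equivalent to one of the form $\forall\vec u\exists\vec v\,A_0$. By $\MP$, the given instance is equivalent to an $\exists$-free formula. It is provable classically from countable choice, without extensionality. Hence its $\forall\exists$ form is provable classically from countable and quantifier-free choice. By Spector's theorem, that form is provable in $\HAw+\BR$.

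For the second item, take $B_\chi$ from Section~\ref{sec:Failure}. The instance with $B=Q=B_\chi$ implies the $\exists$-free formula
\begin{equation}\label{eq:QF}
\forall\alpha\,B_\chi(\overline\alpha(Y\alpha))\wedge\Ind(B_\chi)\imp B_\chi(\nil).
\end{equation}
By Fact~\ref{fact:mr}, it suffices to refute \eqref{eq:QF} in a model of $\HAC$. Take the open subsets of the space $X$ of Section~\ref{sec:Failure} as truth values. Interpret the type $\sigma$ by the continuous maps from open subsets of $X$ to $\Ct_\sigma$. Equations hold pointwise, extensionality is tested on constant maps, and induction holds because numbers are locally constant. So this is a model of $\HAC$.

Let $\chi$ be the inclusion, and let $Y(z)(\alpha)$ be the least $n$ with $B_z(\overline\alpha n)$. This is continuous in $(z,\alpha)$, and it validates the first premise. Suppose that an open set $U$ forces $\forall n\,B_\chi(a*\seq n)$. Then the open set $\{z\in U\mid T_z(a)\}$ is disjoint from the dense set $O_{\lh a+1}$, so it is empty. Thus $\Ind(B_\chi)$ is valid. But $B_\chi(\nil)$ is false everywhere.
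\end{proof}

\end{document}
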